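\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{Note}[thm]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tT}{\mathcal T}
\newcommand{\tG}{\mathcal G}
\newcommand{\tTz}{\mathcal T_0}
\newcommand{\tGz}{\mathcal G_0}
\newcommand{\fzero}{0_F}
\newcommand{\fone}{1_F}
\newcommand{\la}{\lambda}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfc}{\mathbf c}
\newcommand{\nug}{>_\nu}
\newcommand{\nul}{<_\nu}
\newcommand{\nule}{\le_\nu}
\newcommand{\nucong}{\cong_\nu}
\newcommand{\epsc}{\preceq_{\operatorname{comp}}}
\newcommand{\tsqrt}[1]{\sqrt[\operatorname{trop}]{#1}}

\begin{document}

\title{A short proof of the supertropical Nullstellensatz}
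\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Nullstellensatz of Izhakian and
Rowen, for arbitrary polynomial ideals over any divisibly closed, archimedean
supertropical semifield. The theorem rests on one inequality between
polynomials, which we obtain by following a single line segment to the first
root on it. The proof yields an explicit identity, whose exponent is computed
from one point of each component.
\end{abstract}

\maketitle

\section{Introduction}

A Nullstellensatz tells us, from roots alone, when a power of a polynomial
lies in a given ideal. In supertropical algebra the part of zero is played by
an ideal of \textbf{ghost} elements, and the remaining elements are called
\textbf{tangible}. The points at which a polynomial $f$ is tangible fall into
finitely many \textbf{components}, according to which monomial of $f$ is
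largest. Izhakian and Rowen \cite[Theorem~7.17]{IR} proved that some power of
$f$ is the sum of an element of an ideal $A$ and a ghost precisely when each
component of $f$ admits an element of $A$ having no root in it. Our purpose is
to give a simpler proof of their result, which is Theorem~\ref{Null} below.

Let us recall where the difficulty lies. The plan goes back to Shustin and
Izhakian \cite[Theorems~2.1 and~3.5]{SI}, who worked over the real numbers;
cf.~also \cite{I}. Suppose that $g\in A$ has no root in the component $D$
belonging to the monomial $f_i$. One multiplies $g$ by a monomial $q$ so that
$qg$ agrees with $f_i^m$ on $D$, and then adds up these products over all the
components. For this to succeed, the product built for $D$ must not disturb
the other components. So one needs the inequality
\begin{equation}\label{goal}
qg\ \nule\ f^m
\end{equation}
for large $m$, also far away from $D$. (Here $\nule$ compares sizes, without
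regard to tangibility.)

In the preprint version of \cite{SI}, the inequality is inferred from a
comparison of partial derivatives. The bound for $m$ given there is too small
in general (Example~\ref{sharp}), so a further argument is required at this
point. In \cite{IR}, the neighbors of $D$ are treated first, by means of boxes
placed on their borders. The other components are then reached along a path in
general position, and ghost coefficients are dealt with in a separate step.
The variant in \cite[\S6]{IR2} refers back to \cite{IR} for its proof, and
\cite[Theorem~6.13]{IKR} carries the theorem over to layered semifields. (The
tropical Nullstellens\"atze of \cite{JM} and \cite{GP} answer other questions,
about congruences and about the solvability of systems.)

Our proof of \eqref{goal} is as follows. If it fails at a point $\bfb$, walk
towards $\bfb$ from a fixed point $\bfa$ of $D$, and stop at the first root of
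$g$. Two linear inequalities show that this root lies in $D$, which is absurd.
No other component is ever examined, and we need not even know beforehand that
$g$ is given by a single monomial on $D$. One pointwise identity then finishes
the proof, for tangible, ghost, and inessential monomials together. We take
only definitions from \cite{IR}. The one result we quote is H\"older's
theorem, which allows us to use real coordinates.

Several ingredients are borrowed. The multiplier $q$ and the sum over
components come from \cite{SI}. Setting coordinates equal to zero, in order to
see that $q$ has no negative exponents, is the idea of \cite[Lemma~7.18]{IR}.
Our condition on $m$ at the point $\bfa$, and the use of a path starting at
$\bfa$, occur in Step~3 of the proof in \cite{IR}, on top of the conditions
coming from the neighbors of $D$. The new observation is that this one
condition suffices, once the path is stopped at a root of $g$ instead of at a
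border of $f$. Finding a root at the first change of monomial along a path is
itself familiar; cf.~\cite[\S4.1]{IR3}. Finally, \eqref{goal} is akin to
Hoffman's error bound for linear inequalities \cite{Hof}, and segments drawn
from an interior point are a standard tool for such bounds; cf.~Robinson
\cite{Rob}.

\section{Supertropical semifields}

We spell out the definitions of \cite[\S3]{IR} in the form that we use.

\begin{defn}
A \textbf{supertropical semifield} is a commutative semiring $F$ which is the
disjoint union of $\{\fzero\}$, a multiplicative group $\tT$ of
\textbf{tangible} elements containing $\fone$, and a totally ordered
multiplicative group $\tG$. The set $\tGz=\tG\cup\{\fzero\}$, ordered with
$\fzero$ as its least element, is an ideal, whose elements are called
\textbf{ghosts}. There is a multiplicative map $\nu:F\to\tGz$, written
$a\mapsto a^\nu$, which fixes $\tGz$ pointwise and maps $\tT$ onto $\tG$, such
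that
$$
a+b=a\quad\text{if } a^\nu>b^\nu,\qquad\qquad
a+b=a^\nu\quad\text{if } a^\nu=b^\nu .
$$
\end{defn}

We put $\tTz=\tT\cup\{\fzero\}$, and write $a\nul b$, $a\nule b$, and
$a\nucong b$ when $a^\nu<b^\nu$, $a^\nu\le b^\nu$, and $a^\nu=b^\nu$,
respectively. The map $\nu$ need not be 1:1 on $\tT$.

\begin{rem}
The following rules are immediate, and are used without comment.
\begin{enumerate}
\item[(i)] The $\nu$-value of a sum is the largest $\nu$-value of its terms.
If only one term attains it, then the sum equals that term; otherwise the sum
is a ghost.
\item[(ii)] A product is tangible iff each of its factors is tangible.
\item[(iii)] Two ghosts having the same $\nu$-value are equal.
\end{enumerate}
\end{rem}

Throughout, $F$ is \textbf{divisibly closed} and \textbf{archimedean}. All we
use of the first condition is that the group $\tG$ is divisible. The second
says that for any $a\nug\fone$ and any $b\in F$, we have $a^m\nug b$ for some
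$m$.

H\"older's theorem \cite{Hol} states that every archimedean totally ordered
group is order-isomorphic to a subgroup of $(\R,+)$. Composing such an
embedding of $\tG$ with $\nu$, and sending $\fzero$ to $-\infty$, we get a map
$v:F\to[-\infty,\infty)$ satisfying
$$
v(ab)=v(a)+v(b),\qquad\qquad a\nul b\ \text{ iff }\ v(a)<v(b).
$$
The group $\Gamma=v(\tT)$ is divisible, and thus is a $\Q$-subspace of $\R$.
When $\tG$ is nontrivial, we rescale $v$ so that $\Q\subseteq\Gamma$.

\section{Polynomials}

As in \cite{IR}, $F[\Lambda]=F[\la_1,\dots,\la_n]$ denotes the semiring of
polynomials viewed as functions $F^{(n)}\to F$. A point $\bfa$ is a
\textbf{root} of $f$ if $f(\bfa)\in\tGz$, and $f$ is \textbf{ghost} if every
point is a root. For each polynomial under discussion we fix an expression
$f=\sum_i f_i$ as a sum of nonzero monomials having distinct exponents; any
such expression will do. We say that $f_i$ \textbf{leads} $f$ at $\bfa$ if
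$f_i(\bfa)\nug f_j(\bfa)$ for all $j\ne i$. Thus $f(\bfa)$ is tangible iff
some monomial leads $f$ at $\bfa$ and has a tangible value there.

For the rest of this section, assume that $\tG$ is nontrivial. Write
$v(\bfa)=(v(a_1),\dots,v(a_n))$. A monomial
$u=\alpha\la_1^{e_1}\cdots\la_n^{e_n}$ satisfies
\begin{equation}\label{affine}
v(u(\bfa))=v(\alpha)+\sum_{k:\,e_k>0}e_k\,v(a_k).
\end{equation}
We call $\bfa$ \textbf{rational} if $\bfa\in\tT^{(n)}$ and
$v(\bfa)\in\Q^{(n)}$.

\begin{rem}\label{dense}
If finitely many strict inequalities $u(\bfa)\nug u'(\bfa)$ between monomials
hold at a point $\bfa\in F^{(n)}$, then they all hold at some rational point.
Indeed, \eqref{affine} is a continuous function of $v(\bfa)$, from
$[-\infty,\infty)^{(n)}$ to $[-\infty,\infty)$, and $\Q^{(n)}$ is dense in
$[-\infty,\infty)^{(n)}$.
\end{rem}

Since $\Gamma$ may be smaller than $\R$, we have to check that the first root
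along a segment is defined over $F$. This is the reason for using rational
points.

\begin{lem}\label{first}
Suppose $\bfa,\bfb$ are rational points, and a monomial $w$ of a polynomial
$p$ leads $p$ at $\bfa$ but not at $\bfb$. Then there are $t\in(0,1]$ and
$\bfc\in\tT^{(n)}$ such that
$$
v(\bfc)=(1-t)\,v(\bfa)+t\,v(\bfb)\qquad\text{and}\qquad p(\bfc)=w(\bfc)^\nu .
$$
\end{lem}

\begin{proof}
Along the segment $x(t)=v(\bfa)+t(v(\bfb)-v(\bfa))$, formula \eqref{affine}
turns each monomial of $p$ into an affine function of $t$, with rational slope
and with constant term in $\Gamma$. Take the least $t\in(0,1]$ at which the
function of $w$ meets that of another monomial. Both are maximal there. They
differ at $0$, so their slopes differ, and solving for $t$ gives $t\in\Gamma$.
Hence $x(t)\in\Gamma^{(n)}$, and any $\bfc\in\tT^{(n)}$ with $v(\bfc)=x(t)$ is
as required.
\end{proof}

\section{The Nullstellensatz}

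\begin{defn}\label{comp}
The \textbf{components} of $f=\sum_i f_i$ are the sets
$$
D_{f,i}=\{\bfa\in\tTz^{(n)}:\ f_i\text{ leads }f\text{ at }\bfa,
\text{ and } f_i(\bfa)\in\tT\}.
$$
For an ideal $A\triangleleft F[\Lambda]$, we write $f\epsc A$ if for each
nonempty component $D$ of $f$ there is $g\in A$ with $g(D)\subseteq\tT$. The
\textbf{supertropical radical} $\tsqrt A$ consists of those $f$ for which
$f^k=g+e$ for some $k\ge1$, some $g\in A$, and some ghost $e\in F[\Lambda]$.
\end{defn}

\begin{Note}
These are the notions of \cite[\S3.8 and Definitions~7.1,~7.11]{IR}. There the
relation $\epsc$ is phrased in terms of the essential monomials, i.e., those
that lead somewhere. This makes no difference, since every nonempty component
belongs to such a monomial, and an empty one imposes no condition. Also, the
displayed formula in \cite[Definition~7.1]{IR} formally admits
$f_i(\bfa)=\fzero$, whereas the text following it requires $f_i(\bfa)$ to be
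tangible. We follow the text, as one must: otherwise $\la\epsc A$ would fail
for the ideal $A$ generated by $\la$.
\end{Note}

\begin{thm}[Supertropical Nullstellensatz, {\cite[Theorem~7.17]{IR}}]\label{Null}
Let $A$ be an ideal of $F[\Lambda]$, where the supertropical semifield $F$ is
divisibly closed and archimedean. A polynomial $f\in F[\Lambda]$ satisfies
$f\epsc A$ if and only if $f\in\tsqrt A$.
\end{thm}

\subsection{Proof of Theorem~\ref{Null}}

Suppose $f^k=g+e$, with $g\in A$ and $e$ ghost. Then every root of $g$ is a
root of $f$, so $g$ is tangible on each component of $f$, and $f\epsc A$.

Conversely, assume that $f\epsc A$. We proceed in three steps. In the first
two, we fix a nonempty component $D=D_{f,i}$ and $g\in A$ with
$g(D)\subseteq\tT$.

\begin{itemize}
\item[Step 1.] For all large $m$, we find a multiple $p_i$ of $g$ which is
tangible on $D$ and has $f_i^m$ among its monomials.
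\item[Step 2.] For all large $m$, we show that $p_i(\bfb)\nule f(\bfb)^m$
whenever $f(\bfb)\ne\fzero$.
\item[Step 3.] Putting $p_i=(f_i^m)^\nu$ for the empty components, we show
that $f^{m+1}=\sum_i f_ip_i$.
\end{itemize}

\subsubsection*{Step 1 of the proof}

Take $\bfa\in D$, and replace $a_k$ by $\fzero$ whenever $\la_k$ does not occur
in $f_i$. This leaves $f_i(\bfa)$ unchanged and increases no other monomial,
so $\bfa$ is still in $D$. Hence some monomial $h$ leads $g$ at $\bfa$, with
$h(\bfa)\in\tT$. In particular, $h$ has a tangible coefficient, and involves
only indeterminates that occur in $f_i$. For $m\ge\deg h$ we can therefore
write $f_i^m=qh$ for a monomial $q$. Put
$$
p_i=qg\in A .
$$
One of its monomials is $qh=f_i^m$. Being a factor of $f_i^m$, the monomial
$q$ is tangible on $D$, and thus so is $p_i$.

\subsubsection*{Step 2 of the proof}

There is nothing to prove if $\tG$ is trivial. Otherwise, by
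Remark~\ref{dense}, we may replace $\bfa$ by a rational point at which $f_i$
still leads $f$ and $h$ still leads $g$. Every large $m$ satisfies
\begin{equation}\label{choice}
m\,\big(v(f_i(\bfa))-v(f_j(\bfa))\big)\ \ge\ v(h(\bfa))-v(h'(\bfa))
\end{equation}
for all $j\ne i$ and all monomials $h'$ of $g$. Since $qh=f_i^m$, this says
that each monomial $u=qh'$ of $p_i$ satisfies
\begin{equation}\label{ata}
f_j(\bfa)^m\ \nule\ u(\bfa)\qquad\text{for all } j\ne i.
\end{equation}

Suppose that $p_i(\bfb)\nug f(\bfb)^m$ for some $\bfb\in F^{(n)}$. Then some
monomial $u$ of $p_i$ satisfies
\begin{equation}\label{atb}
f_j(\bfb)^m\ \nul\ u(\bfb)\qquad\text{for all } j,
\end{equation}
and by Remark~\ref{dense} we may take $\bfb$ rational. The monomial $f_i^m=qh$
leads $p_i$ at $\bfa$, but not at $\bfb$. So Lemma~\ref{first} provides
$t\in(0,1]$ and a point $\bfc\in\tT^{(n)}$ with
$p_i(\bfc)=(f_i(\bfc)^m)^\nu$. Averaging \eqref{ata} and \eqref{atb} with
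weights $1-t$ and $t$, as \eqref{affine} permits, we get
$$
f_j(\bfc)^m\ \nul\ u(\bfc)\ \nule\ p_i(\bfc)\ \nucong\ f_i(\bfc)^m
\qquad\text{for all } j\ne i .
$$
Thus $f_i$ leads $f$ at $\bfc$. Its coefficient is tangible because
$D\ne\emptyset$, and hence $\bfc\in D$. But $\bfc$ is a root of $p_i$,
contrary to Step~1.

\subsubsection*{Step 3 of the proof}

Take $m\ge1$ large enough for all the nonempty components, and put
$p_i=(f_i^m)^\nu$ when $D_{f,i}=\emptyset$. Each $p_i$ either lies in $A$ or
has a ghost coefficient as its only coefficient, so it suffices to prove that
\begin{equation}\label{identity}
f^{m+1}=\sum_i f_i\,p_i .
\end{equation}
Let $\bfb\in F^{(n)}$. If $f(\bfb)=\fzero$, then every $f_i(\bfb)=\fzero$, and
both sides vanish. Otherwise, by Steps~1 and~2 (and trivially for the empty
components),
\begin{equation}\label{squeeze}
f_i(\bfb)^m\ \nule\ p_i(\bfb)\ \nule\ f(\bfb)^m\qquad\text{for all } i.
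\end{equation}
Let $I=\{i: f_i(\bfb)\nucong f(\bfb)\}$. By \eqref{squeeze}, the term
$f_i(\bfb)p_i(\bfb)$ has the same $\nu$-value as $f(\bfb)^{m+1}$ when
$i\in I$, and a smaller one when $i\notin I$.

If $f(\bfb)$ is a ghost, then either $|I|\ge2$, or $I=\{i\}$ with $f_i(\bfb)$
a ghost. In either case the two sides of \eqref{identity} are ghosts of the
same $\nu$-value at $\bfb$, and so are equal.

If $f(\bfb)$ is tangible, then $I=\{i\}$ and $f(\bfb)=f_i(\bfb)$. Replacing
each coordinate of $\bfb$ that lies in $\tG$ by a tangible element of the same
$\nu$-value, we obtain a point of $D_{f,i}$. There $p_i$ is tangible, so some
monomial leads $p_i$ at that point, and hence also at $\bfb$. By
\eqref{squeeze}, this monomial can only be $f_i^m$. The right side of
\eqref{identity} is therefore $f_i(\bfb)\,f_i(\bfb)^m=f(\bfb)^{m+1}$, and the
theorem is proved. \qed

\subsection{The exponent}

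The proof shows that \eqref{identity} holds as soon as $m\ge1$ satisfies
$m\ge\deg h$ and \eqref{choice} for each nonempty component, where $\bfa$ may
be any rational point at which $f_i$ and $h$ both lead. We illustrate this
with $\tT=\R$ and $\tG=\R^\nu$. Coefficients are written in logarithmic
notation, so that $\fone=0$ and $\fzero=-\infty$.

\begin{example}
Take $f=\la^2+6^\nu\la+7$ and $g=\la+4$, as in \cite[Example~7.19]{IR}. The
nonempty components of $f$ are $(6,\infty)$ and $[-\infty,1)$, for which
$h=\la$ and $h=4$, respectively. At the points $8$ and $-2$, condition
\eqref{choice} holds with $m=2$, and \eqref{identity} reads
$$
f^3=(\la^5+17)\,g+18^\nu\la^3 .
$$
\end{example}

\begin{example}\label{sharp}
For $N\ge1$, take
$$
f=\la_2^N+\la_1+\la_2^{N+1},\qquad g=\la_1+0,\qquad f_i=\la_2^N .
$$
In ordinary arithmetic, the component $D$ of $f_i$ is given by $a_1<Na_2<0$.
So $g$ is tangible on $D$, with $h=0$ and $p_i=\la_2^{mN}g$. At
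$\bfa=(-N-1,-1)$, condition \eqref{choice} reads $m\ge N+1$. This is exactly
the range in which the inequality of Step~2 holds, since at $\bfb=(N+1,1)$ we
have
$$
v(p_i(\bfb))=mN+N+1,\qquad v(f(\bfb)^m)=mN+m .
$$

In particular, the exponent in Step~2 cannot be bounded in terms of $g$ alone.
In the notation of the proof of \cite[Theorem~2.1]{SI} (preprint version),
here $\Phi=\max\{0,\,x_1-Nx_2,\,x_2\}$ and $\Phi'=\max\{0,x_1\}$. That proof
asserts that $m\Phi>\Phi'$ outside the closure of $D$ once $m$ exceeds the
absolute values of the partial derivatives of $\Phi'$. These are at most $1$,
yet the inequality fails at $\bfb$ for every $m\le N+1$. The theorem of
\cite{SI} is not affected, since it needs the inequality only for sufficiently
large $m$.
\end{example}

\end{document}
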